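\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}\nolimits}
\newcommand{\supp}{\mathop{\mathrm{supp}}\nolimits}
\newcommand{\Sy}{\mathfrak{S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Permutation bases and Hilbert's Theorem 90]{Permutation bases and Hilbert's Theorem 90 for infinite symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Psi$ be an infinite set, and $F_\Psi$ be the fraction field of the tensor product over a field $k$ of copies, indexed by $\Psi$, of a field $F\supsetneq k$.

A theorem of Rovinsky states that $F_\Psi$ is an injective cogenerator for the smooth semilinear representations of the symmetric group $\Sy_\Psi$ over any invariant subfield of $F_\Psi$. It also determines the Gabriel spectrum over $F_\Psi$ itself.

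This note gives a short elementary proof, valid for any transcendence degree of $F|k$. The main step is that every smooth $F_\Psi$-semilinear representation, finitely generated or not, has a basis permuted by the pointwise stabilizer of any given {\sl infinite} subset of $\Psi$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Goals}
Let $G$ be the group $\Sy_\Psi$ of permutations of a set $\Psi$, acting on a field $K$. A $K$-{\sl semilinear representation} of $G$, or a $K\langle G\rangle$-{\sl module}, is a $K$-vector space with an additive $G$-action such that $g(av)=g(a)g(v)$. A {\sl support} of a vector $v$ is a finite set $A\subseteq\Psi$ whose pointwise stabilizer fixes $v$. A module is {\sl smooth} if each of its vectors has a support.

Our goal is a simple proof of Rovinsky's analogue of Hilbert's Theorem 90 for smooth modules, \cite[Theorem 1.2]{H90}, restated as Theorem~\ref{main} below. The only facts of field theory we quote are Dedekind's linear independence of distinct field embeddings and the partial fraction decomposition.

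\subsection{Motivation}\label{motiv}
The proof in \cite{H90} describes a finitely generated module after a suitable {\sl finite} subset of $\Psi$ has been fixed. This takes growth estimates and a double induction. Injectivity of the field then comes from an embedding into Hahn series, which is the reason for a bound on the transcendence degree. The simple modules are found by specialization, and the spectrum by partial fractions. In an addendum, \cite[Theorem A.1]{Lueroth}, the cogenerator and the indecomposable injectives are given for all non-trivial regular extensions $F|k$, so the absence of the bound below is not new.\footnote{We have seen the statement of \cite[Theorem A.1]{Lueroth} but not its proof. Our comparison of methods is with \cite{H90} and \cite{NS}.}

For $F=k(x)$, Nagpal and Snowden \cite{NS} classify the injectives in another way. They use noetherianity, a shift theorem, a cocycle computation, the vanishing of some $\mathrm{Ext}^1$ groups, and a specialization based on flatness, with an extra step for finite $k$.

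We fix an {\sl infinite} subset $J$ of $\Psi$ instead. There is then room to move into $J$ all unwanted indices of any linear relation, and this shows directly that an explicit spanning set is a basis. All smooth modules are treated at once. Noetherianity, cohomology, specialization and power series are not needed, and the growth estimates shrink to one comparison of binomial coefficients.

\subsection{Basic notation}
For $A\subseteq\Psi$, the pointwise and the setwise stabilizers of $A$ in $G$ are written $\Sy_{\Psi|A}$ and $\Sy_{\Psi,A}$. The set of $s$-element subsets of $A$ is written $\binom As$. For a set $X$, $K\langle X\rangle$ is the $K$-vector space with basis $\{[y]\}_{y\in X}$; it is a $K\langle G\rangle$-module when $G$ acts on $X$.

Let $k$ be a proper subfield of a field $F$, algebraically closed in $F$, and let
\[L=F_\Psi\]
be the fraction field of $\bigotimes_{k,\,i\in\Psi}F$. As in \cite{H90}, this definition presupposes that the tensor product is a domain, which is so for every regular extension $F|k$. The group $G$ acts smoothly on $L$ through the indices. For $A\subseteq\Psi$, let $F_A\subseteq L$ be the subfield generated over $k$ by the factors indexed by $A$.

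Fix $x\in F\smallsetminus k$, and let $x_i\in L$ be its copy in the $i$-th factor. The $x_i$ are pairwise distinct, and $gx_i=x_{g(i)}$. For $s\ge0$ put
\[P_s:=L\langle\tbinom\Psi s\rangle,\qquad\text{so that }P_0=L.\]

\subsection{Hilbert's theorem 90}
We use the classical theorem in Speiser's form \cite[Satz 1]{Speiser}, and recall its usual proof.

\begin{proposition}\label{Speiser}
Let $\Gamma$ be a finite group acting faithfully on a field $E$. Then any $E$-semilinear representation $W$ of $\Gamma$ is spanned over $E$ by its $\Gamma$-fixed vectors.
\end{proposition}
\begin{proof}
Let a linear form $\lambda:W\to E$ vanish on the fixed vectors, and let $w\in W$. For each $a\in E$ the vector $\sum_\gamma\gamma(aw)$ is fixed, so $\sum_\gamma\lambda(\gamma w)\gamma(a)=0$. By Dedekind's lemma, $\lambda(w)=0$.
\end{proof}

\subsection{Results}
The {\sl Gabriel spectrum} of a Grothendieck category is the set of isomorphism classes of its indecomposable injectives. Its topology has as a base the sets $\{E\mid\Hom(M,E)=0\}$ with $M$ {\sl finitely presented}, i.e., such that $\Hom(M,-)$ commutes with filtered colimits.

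\begin{theorem}[Rovinsky]\label{main}
Let $\Psi$ be an infinite set.

{\rm (a)} For any $G$-invariant subfield $K\subseteq L$, the module $L$ is an injective cogenerator of the category of smooth $K\langle G\rangle$-modules. In particular, {\rm (i)} every smooth $K\langle G\rangle$-module embeds into a product of copies of $L$; {\rm (ii)} every smooth $L\langle G\rangle$-module of finite length is a direct sum of copies of $L$.

{\rm (b)} The points of the Gabriel spectrum of the category of smooth $L\langle G\rangle$-modules are the pairwise non-isomorphic modules $P_0,P_1,P_2,\dots$

{\rm (c)} The closure of the point $P_s$ is $\{P_0,\dots,P_s\}$.
\end{theorem}

\begin{remark}
The conditions that $F\ne k$ and that $\Psi$ is infinite are left implicit in \cite[Theorem 1.2]{H90}. If $F=k$ then (a) fails, since each morphism $k\langle\Psi\rangle\to k$ kills all $[i]-[j]$. If $\Psi$ is finite then, by Proposition~\ref{Speiser}, every $L\langle G\rangle$-module is a direct sum of copies of $L$. In that case the spectrum is one point, and (a) holds for $K=L$, hence for all $K$ by Step 2 of \S\ref{proof}. From now on $\Psi$ is infinite.
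\end{remark}

Theorem~\ref{main} is deduced from the following statement.

\begin{theorem}\label{basis}
Let $J\subseteq\Psi$ be an infinite subset. Then every smooth $L\langle G\rangle$-module has an $L$-basis permuted by $\Sy_{\Psi|J}$.
\end{theorem}

The closest earlier results are \cite[Proposition 3.5]{H90} and the shift theorem of \cite[\S3]{NS}, where the module is finitely generated and $J$ is a finite set depending on it. They parallel Nagpal's shift theorem for FI-modules \cite[Theorem A]{Nagpal}. What this note contributes is the passage to infinite $J$, the direct proof of Theorem~\ref{basis}, and the resulting route to Theorem~\ref{main}.

The other ingredients are known, and are proved here to keep the text self-contained. Section~\ref{perm} largely corresponds to \cite[Lemmas 2.1--2.4 and 3.15]{H90}. The use of partial fractions in Lemma~\ref{fractions} is Rovinsky's idea, see \cite[proof of Theorem 1.2]{H90} and \cite{PF}. The map $\iota$ of \S\ref{emb} is the analogue of the natural map from a module to its shift, cf.\ \cite[\S3.1]{NS} and \cite[Lemma 3.4]{H90}. The deduction of injectivity from an embedding theorem (Step 1 of \S\ref{proof}) follows \cite[\S4.4]{NS}.

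\section{Supports and permutation modules}\label{perm}

Let $S\in\binom\Psi s$. Since $\binom\Psi s=G/\Sy_{\Psi,S}$, for any $L\langle G\rangle$-module $V$ evaluation at $[S]$ gives
\begin{equation}\label{hom}
\Hom(P_s,V)=V^{\Sy_{\Psi,S}}.
\end{equation}

\begin{lemma}\label{support}
Each vector $v$ of a smooth module has a support $\supp v$ contained in all its other supports. In particular, $\supp gv=g(\supp v)$ for $g\in G$.
\end{lemma}
\begin{proof}
Let $A$ be a support of least cardinality, and $A'$ be any support. Suppose that $i\in A\smallsetminus A'$, and choose $j\notin A\cup A'$. The transposition $\tau=(i\,j)$ lies in $\Sy_{\Psi|A'}$, so it fixes $v$. Let $g$ fix $A\smallsetminus\{i\}$ pointwise. If $g(i)=i$ then $gv=v$. Otherwise $g(i)\notin A$, so $hg(i)=j$ for some $h\in\Sy_{\Psi|A}$. Then $\tau hg\in\Sy_{\Psi|A}$, and again $gv=v$. Thus $A\smallsetminus\{i\}$ is a support, a contradiction.
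\end{proof}

\begin{lemma}\label{standard}
A smooth $L\langle G\rangle$-module with an $L$-basis $X$ permuted by $G$ is a direct sum of modules of the form $P_s$.
\end{lemma}
\begin{proof}
Fix $s\ge0$ and $S\in\binom\Psi s$, and put $X_S:=\{b\in X\mid\supp b=S\}$. The group $\Sy_{\Psi,S}$ acts on the $F_S$-span of $X_S$ through $\Sy_S$, which is faithful on $F_S$. By Proposition~\ref{Speiser}, this span has an $F_S$-basis $Y$ of $\Sy_{\Psi,S}$-fixed vectors. For each $g\in G$, the set $gY$ is then an $L$-basis of the $L$-span of $gX_S=X_{gS}$. Hence the morphisms $[gS]\mapsto gy$, $y\in Y$, identify $\bigoplus_{y\in Y}P_s$ with the $L$-span of $\{b\in X\mid\#\supp b=s\}$. Now sum over $s$.
\end{proof}

\begin{lemma}\label{morphisms}
{\rm (a)} A morphism $\varphi:P_s\to P_t$ sends each $[S]$ into $L\langle\binom St\rangle$. In particular, $\varphi=0$ if $t>s$, and every non-zero endomorphism of $P_s$ is invertible.

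{\rm (b)} Any two non-zero morphisms $P_s\to L$ differ by an automorphism of $P_s$.

{\rm (c)} The morphisms $P_s\to L$ have zero common kernel.
\end{lemma}
\begin{proof}
(a) The finitely many subsets occurring in $\varphi[S]$ are permuted by $\Sy_{\Psi|S}$, whereas a finite subset not contained in $S$ has an infinite $\Sy_{\Psi|S}$-orbit. If $t=s$, it follows that $\varphi[gS]=g(f)[gS]$ for some $f\in L$ and all $g\in G$.

(b) By (\ref{hom}), the morphisms $P_s\to L$ are the maps $[gS]\mapsto g(f)$ with $f$ in the field $D:=L^{\Sy_{\Psi,S}}$. Those given by $f,f'\in D^\times$ differ by the automorphism $[S]\mapsto(f'/f)[S]$.

(c) The field $D$ contains the coefficients of the polynomial $\prod_{i\in S}(z-x_i)\in L[z]$. Hence distinct subsets $g_1S,\dots,g_nS$ give distinct embeddings $g_j:D\to L$. If $\sum_ja_j[g_jS]$ is in the common kernel then $\sum_ja_jg_j(f)=0$ for all $f\in D$, so all $a_j$ vanish by Dedekind's lemma.
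\end{proof}

\section{Permutation bases of smooth semilinear representations of $\Sy_\Psi$}

\subsection{Fixing infinitely many points}

\begin{proof}[Proof of Theorem \ref{basis}]
Let $V$ be a smooth $L\langle G\rangle$-module, and put $H:=\Sy_{\Psi|J}$. In this proof $S$ and $T$ denote finite subsets of $\Psi\smallsetminus J$. Let $L_S\subseteq L$ and $V_S\subseteq V$ consist of the elements having a support in $J\cup S$. Then $L_S$ is a field, $V_S$ is an $L_S$-vector space, and $V=\bigcup_SV_S$. Let $N_S\subseteq V_S$ be the $L_S$-span of all $V_T$ with $T\subsetneq S$.

The setwise stabilizer of $S$ in $H$ acts on $L_S$ and $V_S$ through $\Sy_S$. This finite group is faithful on $L_S$, which contains $x_i$ for $i\in S$. By Proposition~\ref{Speiser}, there is a set $B_S\subseteq V_S$ of $\Sy_S$-fixed vectors projecting bijectively onto an $L_S$-basis of $V_S/N_S$. Choose $B_S$ for one $S$ of each cardinality, and put $B_{hS}:=hB_S$ for $h\in H$. This depends only on $hS$, and it gives a basis of $V_{hS}/N_{hS}$. The family $B:=\bigsqcup_SB_S$ is permuted by $H$. By induction on $\#S$, its $L$-span contains every $V_S$, so $B$ spans $V$.

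Suppose that there is a non-trivial finite relation
\begin{equation}\label{relation}
\sum_T\sum_{b\in B_T}a_b\,b=0,\qquad a_b\in L.
\end{equation}
Discard its zero terms, and let $S$ be maximal under inclusion among the sets $T$ that remain. For each remaining $b\in B_T$ choose a support of $a_b$, and a support of $b$ lying in $J\cup T$. Let $I$ be the union of all these supports. Since $I$ is finite and $J$ is infinite, there is $g\in G$ such that
\[g\text{ fixes }I\cap(J\cup S)\text{ pointwise and maps the rest of }I\text{ into }J.\]
For the terms of (\ref{relation}) this means that
\begin{itemize}
\item every $g(a_b)$ lies in $L_S$;
\item $gb=b$ if $b\in B_S$;
\item $gb\in V_{T\cap S}$ if $b\in B_T$, and $T\cap S\subsetneq S$ for $T\ne S$ by the maximality of $S$.
\end{itemize}
Applying $g$ to (\ref{relation}) therefore gives $\sum_{b\in B_S}g(a_b)\,b\in N_S$. This is a non-trivial $L_S$-linear relation modulo $N_S$, contrary to the choice of $B_S$.
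\end{proof}

\subsection{Adjoining fixed elements}

\begin{lemma}\label{fractions}
Let a group $H$ act on a field $E'$, and let $E\subseteq E'$ be an $H$-invariant subfield. If $E'$ is generated as a field over $E$ by $H$-fixed elements, then $E'$ has an $E$-basis permuted by $H$.
\end{lemma}
\begin{proof}
Consider the pairs $(M,B)$, where $M$ is an $H$-invariant intermediate field and $B$ is an $E$-basis of $M$ permuted by $H$; one such pair is $(E,\{1\})$. Order them by inclusion in both entries. By Zorn's lemma there is a maximal pair $(M,B)$.

If $M\ne E'$, choose an $H$-fixed element $z\in E'\smallsetminus M$. If $z$ is algebraic of degree $d$ over $M$, put $C:=\{1,z,\dots,z^{d-1}\}$. Otherwise let $C$ be the partial fraction basis
\[\{z^n\mid n\ge0\}\cup\{z^j/p^m\mid p\in M[z]\text{ monic irreducible},\ m\ge1,\ 0\le j<\deg p\}.\]
In both cases $C$ is an $M$-basis of $M(z)$ that contains $1$ and is permuted by $H$. So the pair $(M(z),\{bc\mid b\in B,\ c\in C\})$ is larger than $(M,B)$, a contradiction.
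\end{proof}

\subsection{Embedding into permutation modules}\label{emb}

\begin{proposition}\label{embedding}
Every smooth $L\langle G\rangle$-module $V$ embeds into a direct sum of modules of the form $P_s$.
\end{proposition}
\begin{proof}
Choose an injection $\iota:\Psi\to\Psi$ whose image $\Phi$ has infinite complement $J$. It defines an isomorphism $g\mapsto g^\iota$ from $G$ onto $H:=\Sy_{\Psi|J}$, characterized by $g^\iota\iota=\iota g$.

For $v$ in $V$ or in $L$, put $\iota(v):=\sigma v$, where $\sigma\in G$ is any permutation agreeing with $\iota$ on $\supp v$. The result does not depend on $\sigma$, and one $\sigma$ serves for any finite set of elements. Hence $\iota$ is additive and injective, and
\begin{equation}\label{shift}
\iota(av)=\iota(a)\iota(v),\qquad\iota(gv)=g^\iota\iota(v)\qquad(a\in L,\ g\in G).
\end{equation}
For the second identity, take $\sigma$ agreeing with $\iota$ on $\supp v\cup\supp gv$; then $\sigma g$ and $g^\iota\sigma$ agree on $\supp v$. On $L$ the map $\iota$ is a field isomorphism onto $F_\Phi$.

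Let $\widetilde V$ be the abelian group $V$ on which $a\in L$ acts as $\iota(a)$ and $g\in G$ acts as $g^\iota$. This is an $L\langle G\rangle$-module. It is smooth, since $\iota^{-1}(\supp v)$ is a support of $v$ for the new action. By (\ref{shift}), $\iota:V\to\widetilde V$ is an embedding of modules.

By Theorem~\ref{basis}, $V$ has an $L$-basis permuted by $H$. The field $L$ is generated over $F_\Phi$ by $F_J$, on which $H$ acts trivially. So, by Lemma~\ref{fractions}, $L$ has an $F_\Phi$-basis permuted by $H$. The products of elements of these two bases form an $F_\Phi$-basis of $V$ permuted by $H$, that is, an $L$-basis of $\widetilde V$ permuted by $G$. It remains to apply Lemma~\ref{standard} to $\widetilde V$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}

\begin{proof}
{\sc Step 1}: {\sl $P_s$ is injective.} It is enough to split every embedding of $P_s$ into a smooth $L\langle G\rangle$-module. By Proposition~\ref{embedding}, we may enlarge the target to a direct sum of modules $P_t$. As $P_s$ is cyclic, the embedding has finitely many non-zero components $\varphi_j:P_s\to P_{t_j}$. By Lemma~\ref{morphisms}(a), all $t_j\le s$, and for any $I\in\binom\Psi n$ the space $L\langle\binom Is\rangle$ embeds into $\bigoplus_jL\langle\binom I{t_j}\rangle$. Thus
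\[\binom ns\le\sum_j\binom n{t_j}\qquad\text{for all }n.\]
Comparing degrees in $n$, we get $t_j=s$ for some $j$. Then $\varphi_j$ is invertible, and the $j$-th projection followed by $\varphi_j^{-1}$ splits the embedding.

\smallskip
{\sc Step 2}: {\sl part} (a). Let first $K=L$. The module $L=P_0$ is injective by Step 1. By Proposition~\ref{embedding} and Lemma~\ref{morphisms}(c), the morphisms from any smooth module to $L$ have zero common kernel, so $L$ is a cogenerator.

For arbitrary $K$ and a smooth $K\langle G\rangle$-module $W$, the $L\langle G\rangle$-module $L\otimes_KW$ is smooth, and
\[\Hom_{K\langle G\rangle}(W,L)=\Hom_{L\langle G\rangle}(L\otimes_KW,L).\]
The right-hand side is exact in $W$, so $L$ is injective over $K$. Since $W$ embeds into $L\otimes_KW$, the morphisms $W\to L$ have zero common kernel. This gives the cogenerator property and (i).

A simple smooth $L\langle G\rangle$-module has a non-zero morphism to the simple module $L$. It is therefore isomorphic to $L$, and in particular injective. Induction on the length gives (ii).

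\smallskip
{\sc Step 3}: {\sl part} (b). By Lemma~\ref{morphisms}(a), the injective modules $P_s$ are indecomposable and pairwise non-isomorphic. Conversely, let $E$ be an indecomposable injective, and embed it into a direct sum of modules $P_t$. Choose a minimal finite set of summands whose sum meets $E$ in a non-zero submodule $M$. Let $\pi:E\to P_s$ be the projection to one of these summands. By minimality, $\pi$ is injective on $M$. As $E$ is injective, there is $\alpha:P_s\to E$ such that $\alpha\pi$ is the identity on $M$. Then $\pi\alpha$ is a non-zero endomorphism of $P_s$, hence invertible. So $P_s$ is a direct summand of $E$, and $E\cong P_s$.

\smallskip
{\sc Step 4}: {\sl part} (c). The point $P_t$ lies in the closure of $P_s$ if and only if, for all finitely presented $M$,
\begin{equation}\label{closure}
\Hom(M,P_s)\ne0\quad\Longrightarrow\quad\Hom(M,P_t)\ne0.
\end{equation}

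Let $t\le s$, and let $\varphi:M\to P_s$ be non-zero. The morphism $\partial:P_s\to P_t$, $[S]\mapsto\sum_{T\in\binom St}[T]$, is non-zero too. By Lemma~\ref{morphisms}(c), there are $\mu:P_s\to L$ and $\lambda:P_t\to L$ with $\mu\varphi\ne0$ and $\lambda\partial\ne0$. By Lemma~\ref{morphisms}(b), $\mu=\lambda\partial\alpha$ for an automorphism $\alpha$ of $P_s$. Hence $\partial\alpha\varphi:M\to P_t$ is non-zero, and (\ref{closure}) holds.

If $t>s$ then (\ref{closure}) fails for $M=P_s$, by Lemma~\ref{morphisms}(a). It remains to see that $P_s$ is finitely presented. Fix $S\in\binom\Psi s$ and put $U:=\Sy_{\Psi,S}$. By (\ref{hom}), we need the map $\varinjlim(V_i^U)\to(\varinjlim V_i)^U$ to be bijective for each filtered system of smooth modules $V_i$. It is clearly injective. Let $v\in V_i$ have $U$-fixed image in the colimit, and let $A\supseteq S$ be a support of $v$. The group $\Sy_{\Psi|A}$ has finitely many orbits on $U/\Sy_{\Psi|A}\subseteq\Psi^A$, so $U$ is generated by $\Sy_{\Psi|A}$ and finitely many further elements. These elements fix the image of $v$ in some $V_j$, and this image then lies in $V_j^U$.
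\end{proof}

\end{document}
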